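\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\def\CC{{\mathbb C}}\def\HH{{\mathbb H}}\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}\def\RR{{\mathbb R}}\def\ZZ{{\mathbb Z}}
\def\Acal{{\mathcal A}}\def\Gcal{{\mathcal G}}\def\Hcal{{\mathcal H}}
\def\Lcal{{\mathcal L}}\def\Mcal{{\mathcal M}}\def\Ocal{{\mathcal O}}
\def\Rcal{{\mathcal R}}\def\G{\Gamma}\def\bs{\backslash}
\def\la{\langle}\def\ra{\rangle}
\newcommand\Aut{\operatorname{Aut}}\newcommand\GL{\operatorname{GL}}
\newcommand\Gr{\operatorname{Gr}}\newcommand\Hl{\operatorname{H}}
\newcommand\rk{\operatorname{rk}}\newcommand\II{\mathrm{II}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

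\title[Cohen--Macaulay rings of automorphic forms]{Cohen--Macaulay rings of automorphic forms and the cusps of a locally symmetric variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Eichler asked whether rings of automorphic forms are Cohen--Macaulay. We consider irreducible noncocompact arithmetic groups which preserve the factors of a bounded symmetric domain, and show that in dimension at least $8$ only finitely many maximal ones have this property. The domain is then a ball of dimension at most $53$ or is of type IV and of dimension at most $30$. The same holds if we only ask that the Baily--Borel compactification be Cohen--Macaulay, and in that form the threshold $8$ is sharp.
\end{abstract}
\maketitle

\section*{Introduction}
A ring of automorphic forms is a finite module over a polynomial subring. Eichler \cite{eichler} asked whether this module is free, in other words, whether the ring is Cohen--Macaulay. The answer is sometimes yes: Vinberg \cite{vinberg:free} found orthogonal groups in dimensions up to $10$ for which the ring is itself polynomial. Freitag \cite{freitag} showed that it is no for Hilbert modular groups in dimension $\ge 3$, and Tsuyumine \cite{tsuyumine} obtained negative answers for neat groups and for Siegel modular groups. This left open how often the answer is positive. The property passes from a group to any larger one, so that the problem concerns the maximal groups, which tend to have much torsion.

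We prove here that for noncompact quotients of dimension $\ge 8$ the answer is negative for all but finitely many maximal groups. (Our groups are irreducible and do not permute the factors of the domain.) The exceptions act on a ball of dimension $\le 53$ or on a type IV domain of dimension $\le 30$. The obstruction is local: already the Baily--Borel compactification fails to be Cohen--Macaulay. For that local property the threshold cannot be lowered, as it holds in infinitely many commensurability classes of dimension $7$. We also exhibit a compactification of dimension $25$ which has it.

The closest earlier results concern the much stronger condition that the ring be polynomial. Vinberg and Shvartsman \cite{vs} excluded this for type IV in dimension $>10$, and a finiteness theorem for such orthogonal groups is given by Li and Wang \cite{lw}. For balls over fields of odd discriminant, Maeda and Ohara \cite{mo} proved finiteness and bounded the dimension by $99$ (by $154$ over $\QQ(\sqrt{-3})$).

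We compute the local cohomology along a boundary stratum as group cohomology, as Freitag and Kiehl \cite{fk} did for Hilbert cusps. This disposes of all domains but the balls and those of type IV. For these we must find a cusp whose definite lattice carries an invariant alternating form of intermediate degree. In large dimension we split off a lattice such as Leech's, a device known from the theory of hyperbolic reflection groups \cite{vinberg:refl}. In a fixed dimension we use a theorem of Levit \cite{levit} on Benjamini--Schramm convergence; such convergence has been applied to reflection groups by Raimbault \cite{raimbault}.

\section{Definite lattices}
\subsection{Orientable lattices}
Let $B$ be $\QQ$, an imaginary quadratic field or an indefinite quaternion division algebra over $\QQ$, with its standard involution and a maximal order $\Ocal$. A \emph{space} is a finite dimensional $B$-vector space $W$ with a nondegenerate form $h$ which is symmetric, hermitian or skew-hermitian respectively, and a \emph{lattice} is an $\Ocal$-lattice in a space. Ranks are taken over $B$, and $\Aut$ stands for the group of isometries. In the quaternion case, at a place where $B$ splits, Morita equivalence turns $W$ into a quadratic space of dimension $2\rk W$. We use this tacitly. In particular $W$ has a signature, and `definite' will mean positive definite.

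The group $\Aut(W)$ has a standard complex representation $W_\CC$, of dimension $\rk W$ in the first two cases and $2\rk W$ in the last. As in \cite{ct}, we call a definite lattice \emph{orientable} if all its isometries have determinant $1$ on $W_\CC$. An orthogonal summand of an orientable lattice is orientable. The following are examples.
\begin{itemize}
\item The Leech lattice $\Lambda_{24}$, the Barnes--Wall lattice $\Lambda_{16}$ and the complex Leech lattice (of rank $12$ over $\QQ(\sqrt{-3})$), since their isometry groups are perfect (\cite{cs}, Chs.\ 4, 10).
\item Every definite lattice in the quaternion case, since an isometry of a skew-hermitian form over a quaternion division algebra has reduced norm $1$ (\cite{kneser}, 2.6).
\end{itemize}

\begin{observation}\label{obs}
If a lattice $L$ in a definite space $W$ has a nonzero proper orthogonal summand which is orientable, then $\Aut(L)$ fixes a nonzero element of $\wedge^bW_\CC$ for some $0<b<\dim W_\CC$.

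Indeed, by Eichler's theorem $L$ is uniquely an orthogonal sum of indecomposable lattices. (The usual proof works in all three cases, as it only needs a positive definite quadratic form that is additive on orthogonal sums.) One of these, $N$, is orientable. Its stabilizer fixes a generator of the top exterior power of $N_\CC$. The translates of that generator under $\Aut(L)$ are linearly independent, and we take their sum.
\end{observation}

Further examples come from tensor products. The next lemma is in the spirit of Kitaoka's work (\cite{kitaoka}, Ch.\ 7).

\begin{lemma}\label{lemma:tensor}
Let $B$ be commutative, let $\Lambda$ be $E_8$ or $\Lambda_{24}$, and let $N$ be an indecomposable definite lattice of rank $\le 4$. Then every isometry $g$ of $\Lambda\otimes_\ZZ N$ is of the form $g'\otimes g''$ with $g'\in\Aut(\Lambda)$ and $g''\in \Aut(N)$. Hence $\Lambda_{24}\otimes N$ is orientable, and so is $E_8\otimes N$ if $\rk N$ is even and $B\ne\QQ(\sqrt{-3})$.
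\end{lemma}
\begin{proof}
Since $\Lambda$ has rank $\le 43$, the minimal vectors of $\Lambda\otimes N$ are the $x\otimes y$ with $x$ and $y$ minimal (\cite{kitaoka}, Thm.\ 7.1.1). Call two minimal vectors adjacent if their difference is minimal. A set of pairwise adjacent vectors in $\Lambda\otimes N$ then has, up to sign, a common first or a common second factor. The minimal vectors of $\Lambda$ span it, their adjacency graph is connected, and any adjacent pair is part of five linearly independent, pairwise adjacent vectors $x_1,\dots,x_5$. For a minimal $y\in N$ the $g(x_i\otimes y)$ are $B$-independent and so cannot have a common first factor. It follows that
\[
g(x\otimes y)=g_y(x)\otimes y'\qquad (x\in\Lambda)
\]
for some $g_y\in\Aut(\Lambda)$ and some minimal $y'\in N$. If $h(y_1,y_2)\ne0$, then comparing inner products gives $g_{y_1}=\pm g_{y_2}$. Now pass to the orthogonal complement in $N$ of its minimal vectors and repeat. We get an orthogonal decomposition $N_\QQ=\oplus_{j\in J}W_j$ such that $g$ has the form $g_j\otimes u_j$ on $\Lambda\otimes W_j$, with $g_j\in\Aut(\Lambda)$.

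For every endomorphism $\phi$ of $\Lambda$, the map $g^{-1}(\phi\otimes1)g=\oplus_j\, g_j^{-1}\phi g_j\otimes 1$ preserves $\Lambda\otimes N$. So for $x,x',z,z'\in\Lambda$, the endomorphism which is multiplication by $(g_jx,z)(g_jx',z')$ on $W_j$ preserves $N$. These endomorphisms generate a subring of $\ZZ^J$. It has no nontrivial idempotents, because $N$ is indecomposable. Hence any two indices are joined by a chain in which successive projections of this ring to $\ZZ$ agree modulo some prime. If this is so for $j,j'$ and the prime $\ell$, then $g_j\equiv\pm g_{j'}\bmod \ell$. But an isometry of $\Lambda$ which is trivial modulo $\ell$ is $\pm1$: by Minkowski's lemma it is trivial for $\ell$ odd, and for $\ell=2$ it is an involution whose eigenlattices decompose $\Lambda$. So all the $g_j$ agree up to sign, and $g=g'\otimes g''$.

Finally, $\det g=(\det g')^{\rk N}(\det g'')^{\rk\Lambda}$, and $\det g''$ is a root of unity in $B$.
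\end{proof}

\subsection{Lattices without symmetries}
A large genus may be expected to contain a lattice with only scalar isometries; results of this kind go back to Biermann \cite{biermann} and Bannai \cite{bannai}. We need a version which is uniform in $B$, and derive it from the following theorem (\cite{levit}, Thm.\ 1). Let $H$ be the product of the groups of rational points of at least two simply connected, almost simple, isotropic groups over local fields of characteristic zero. Let $\tilde\Theta_1,\tilde\Theta_2,\dots$ be pairwise nonconjugate irreducible arithmetic lattices in $H$, each containing a principal congruence subgroup. Then for every compact $Q\subset H$, the probability that a conjugate of $\tilde\Theta_i$ meets $Q$ in central elements only tends to $1$.

For a space $W$, let $\Hcal_W$ be the simply connected cover of the derived group of the identity component of $\Aut(W)$. We put $S=\{11,13\}$ and $\QQ_S=\QQ_{11}\times\QQ_{13}$. The group $\Hcal_W(\QQ_S)$ acts on the lattices in $W$ by changing their completions at $S$.

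\begin{lemma}\label{lemma:generic}
For $i=1,2,\dots$, let $\Lcal_i$ be a finite nonempty collection of lattices in a definite space $W_i$, where $B$ may depend on $i$, but $\dim W_{i,\CC}\ge 6$ does not. Assume that each $\Hcal_i:=\Hcal_{W_i}$ is isotropic at both primes of $S$. Assume also that either the $\Hcal_i$ are pairwise nonisomorphic, or there are primes $p_i\to\infty$ such that the common stabilizer of the members of $\Lcal_i$ in $\Hcal_i(\QQ_{p_i})$ is not hyperspecial. Then for some $i$ and some $g\in\Hcal_i(\QQ_S)$, every isometry of $W_i$ which preserves each member of $g\Lcal_i$ is a scalar.
\end{lemma}
\begin{proof}
After passing to a subsequence we may identify all the $\Hcal_i$ over $\QQ_S$. Let $H$ be their group of $\QQ_S$-points and $\Acal$ their group of $\QQ_S$-automorphisms. The image $\Acal^\circ$ of $H$ in $\Acal$ is open and of finite index. The isometries of $W_i$ which preserve the members of $\Lcal_i$ away from $S$ have a discrete image $\Theta_i$ in $\Acal$. Its preimage $\tilde\Theta_i$ in $H$ is a lattice which contains a principal congruence subgroup.

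Suppose $\tilde\Theta_i$ and $\tilde\Theta_j$ are conjugate. Since a Zariski dense set of rational points determines a $\QQ$-structure, the conjugation is a $\QQ$-isomorphism $\Hcal_i\cong\Hcal_j$. By strong approximation, the closure of $\tilde\Theta_i\cap\Hcal_i(\QQ)$ at a prime $p\notin S$ is the common stabilizer of the members of $\Lcal_i$. So the finite set of $p\notin S$ where this stabilizer is not hyperspecial is the same for $i$ and $j$. We may therefore assume that the $\tilde\Theta_i$ are pairwise nonconjugate.

By Levit's theorem there are $g_i\in H$ such that every compact subset of $\Acal^\circ\smallsetminus\{1\}$ misses $g_i^{-1}\Theta_ig_i$ for large $i$. A subsequence of these groups converges in the Chabauty topology to a group $\Sigma\subset\Acal$. It meets $\Acal^\circ$ trivially and so is finite.

Let $Q\subset\Acal$ be the compact set of elements that fix a point of a given closed chamber of the building. It contains an $H$-conjugate of every compact subgroup of $\Acal$. We claim that $\Sigma\cap aQa^{-1}=\{1\}$ for some $a\in H$. For $\sigma\ne 1$, the map $a\mapsto a^{-1}\sigma a$ is regular and nonconstant on one of the factors of $H$. Each factor is dominated by an affine space, via a product of unipotent one-parameter subgroups. On a general line in that space our finitely many maps are nonconstant polynomial maps, and so they tend to infinity. This proves the claim.

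It follows that $g_i^{-1}\Theta_ig_i\cap aQa^{-1}=\{1\}$ for large $i$. Choose $k\in H$ such that the stabilizer of $k\Lcal_i$ at $S$ maps to $Q$. Then $g=g_iak$ is as desired.
\end{proof}

\section{Locally symmetric varieties}
Let $\Gcal$ be an adjoint, $\QQ$-simple, $\QQ$-isotropic group whose symmetric space is a hermitian domain $D$. Let $n$ be its complex dimension and $D_1,\dots,D_d$ its irreducible factors. By a \emph{modular group} we mean a subgroup $\G$ of $\Aut(D_1)\times\dots\times\Aut(D_d)$ which is commensurable with an arithmetic subgroup of $\Gcal(\QQ)$. It need not be a congruence group, nor lie in the identity component. We write $X^*$ for the Baily--Borel compactification of $\G\bs D$. This is the $\operatorname{Proj}$ of the ring of automorphic forms, for any automorphy factor that has a positive power in common with the canonical one.

If that ring is Cohen--Macaulay, then so is $X^*$. If $X^*$ is Cohen--Macaulay, then so is the compactification for any larger modular group. Both follow from the fact that the property descends along a finite ring extension which splits as a map of modules.

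\begin{theorem}\label{thm:main}
Let $\G$ be a modular group with $n\ge 8$ for which $X^*$ is Cohen--Macaulay. Then $D$ is a ball with $n\le 53$ or a domain of type IV with $n\le 30$. Up to isomorphism there are only finitely many such pairs $(D,\G)$ with $\G$ maximal.
\end{theorem}

In particular, these conclusions hold if $X^*$ has rational singularities or is a geometric invariant theory quotient of a smooth variety. The next proposition limits possible improvements.

\begin{proposition}\label{prop:examples}
(i) Infinitely many commensurability classes of modular groups of the $7$-ball contain a group for which $X^*$ is Cohen--Macaulay.

(ii) For the orthogonal group of $\II_{1,1}^2\perp E_8^2\perp E_7$, which has $n=25$, the variety $X^*$ has rational singularities and hence is Cohen--Macaulay.
\end{proposition}

\begin{remark}
Our proof does not produce the finite list of Theorem \ref{thm:main}, and we do not claim that $53$ and $30$ are optimal. Proposition \ref{prop:examples} is about $X^*$ only and makes no assertion about the graded rings.
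\end{remark}

\subsection{Local cohomology along a boundary stratum}
We refer to \cite{amrt} for what we use about the boundary. Let $F$ be a proper rational boundary component of maximal dimension. The unipotent radical of its stabilizer is an extension of a vector group $Q_F$ by its center $U_F$, and $U_F$ contains a self-dual homogeneous cone $C_F$. A point $s\in F$ turns $Q_F$ into a complex vector space $Q_s$. Put $u=\dim U_F$ and $v=\dim_\CC Q_s$, so that $F$ has codimension $c=u+v$.

Let $\G_F$ be the group of elements of $\G$ that fix $F$ pointwise and $\Delta$ its image in $\GL(U_F)\times\GL(Q_s)$. As $F$ is maximal, $\Delta$ acts properly and cocompactly on the symmetric space $\PP C_F=C_F/\RR_{>0}$.

\begin{proposition}\label{prop:criterion}
The variety $X^*$ is Cohen--Macaulay at the generic point of the image of $F$ if and only if
\begin{equation}\label{eqn:van}
\Hl^a(\Delta,\wedge^b\overline Q{}_s^\vee)=0\quad\text{whenever } 0<a+b<c-1 .
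\end{equation}
\end{proposition}
\begin{proof}
Choose a neat normal subgroup $\G'\subset\G$ of finite index and a $\G$-invariant fan which defines a smooth projective toroidal compactification $\pi:Y\to X'^*$ for $\G'$, with a simple normal crossing boundary $Z$. The divisor $K_Y+Z$ is the pull-back of a line bundle on $X'^*$ (\cite{mumford}, Prop.\ 3.4). By Grauert--Riemenschneider vanishing, $R^i\pi_*\Ocal_Y(-Z)=0$ for $i>0$, and so
\begin{equation}\label{eqn:gr}
R^i\pi_*\Ocal_Y=R^i\pi_*\Ocal_Z\qquad(i>0).
\end{equation}
Localize at the generic point $\eta$ of the image of $F$ in $X'^*$. Then $\pi$ is an isomorphism off the closed point. By the dual form of the same vanishing theorem (\cite{ho}, Prop.\ 2.2), $\Ocal_Y$ has no cohomology supported on the closed fiber in degrees $<c$. Hence
\[
\Hl^{i+1}_\eta(\Ocal_{X'^*})\cong (R^i\pi_*\Ocal_Z)_\eta\qquad (0<i<c-1).
\]
The local cohomology of $X^*$ is obtained by taking invariants under the stabilizer of $\eta$ in $\G/\G'$. The right hand side is a vector space over the residue field of $\eta$. By Galois descent it has no invariants if and only if it has none under the inertia group, which is the image of $\G_F$. Since $X^*$ is normal, it remains to show that the fiber $Z_s$ of $Z$ over the image of $s$ satisfies
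\begin{equation}\label{eqn:fiber}
\Hl^i(Z_s,\Ocal)^{\G_F}\cong\oplus_{a+b=i}\Hl^a(\Delta,\wedge^b\overline Q{}_s^\vee).
\end{equation}

This computation is of the kind carried out in \cite{hz}. The fiber $Z_s$ is the free quotient of a normal crossing variety $\tilde Z_s$ on which $\G_F$ acts through an extension of $\Delta$ by a finite group. There is an equivariant map from $\tilde Z_s$ to a torsor under an abelian variety with Lie algebra $Q_s$. Every closed stratum of $\tilde Z_s$ is a bundle of complete toric varieties over this torsor, and the dual complex of $\tilde Z_s$ triangulates the contractible space $\PP C_F$. So pull-back of translation invariant $(0,b)$-forms defines an equivariant quasi-isomorphism from $\wedge^\bullet\overline Q{}_s^\vee$, with zero differential, to the \v Cech--Dolbeault complex of $\tilde Z_s$. Taking equivariant cohomology gives \eqref{eqn:fiber}.
\end{proof}

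\subsection{Reduction to balls and type IV domains}
\begin{proposition}\label{prop:types}
If $n\ge8$ and \eqref{eqn:van} holds, then $D$ is a ball or is of type IV.
\end{proposition}
\begin{proof}
Suppose first that $d>1$. Then $\Gcal$ is obtained by restriction of scalars from a totally real field of degree $d$, and $\Delta$ contains a subgroup of finite index of its group of units. The logarithm of the absolute value of the determinant on the first factor of $U_F$ is therefore a nonzero element of $\Hl^1(\Delta,\CC)$. So $c=2$. But this only happens for the product of two disks.

Now let $D$ be irreducible, and neither a ball nor of type IV. Then $D$ is $\mathrm I_{p,q}$ ($p\ge q\ge2$, $pq\ge 8$), $\II_k$ ($k\ge5$), $\mathrm{III}_g$ ($g\ge4$) or exceptional. We distinguish cases according to the rank $r$ of the cone $C_F$, and use the description of the Siegel domains in \cite{satake}.

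\emph{The case $r\ge3$.} Here $C_F$ consists of positive hermitian matrices $y$ over $\RR$, $\CC$, $\HH$ or the octonions. In the first three cases $\operatorname{Re}\operatorname{tr}(y^{-1}dy)^5$ is a nonzero $5$-form on $\PP C_F$ that is invariant under all automorphisms of the cone. In the last there is an invariant $9$-form, and $c=27$. Such a form is harmonic and so gives a nonzero class in $\Hl^\bullet(\Delta,\CC)$. Its degree is $<c-1$, unless $u=6$ and $v=0$, in which case $n=6$.

\emph{The case $r=2$.} Here $C_F$ is a Lorentz cone and $v>0$. If $\Delta$ preserves the orientation of $U_F$, then $\Hl^{u-1}(\Delta,\CC)\neq0$ and \eqref{eqn:van} fails. This applies to $\II_k$ and the exceptional domains. For these, $u$ is $6$, $8$ or $10$ and $Q_s$ is a multiple of one half-spin representation of $\mathfrak{so}(u-1,1)$, whereas an orientation reversing element would exchange the two half-spin representations. It also applies to $\mathrm I_{p,q}$ if $(p,q)\ne(3,3)$. Indeed, automorphisms outside the identity component exist only for $p=q$, and for $p\ge4$ they cannot fix $F\cong \mathrm I_{p-2,p-2}$ pointwise. So $\Delta$ acts on $U_F$ through the connected group $\GL_2(\CC)$.

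Two cases remain. For $\mathrm I_{3,3}$ we have $c=8$ and $Q_s=\CC^2\oplus\CC^2$. The group $\Delta$ acts on $Q_s$ through the group generated by the $(A,\bar A)$ with $|\det A|=1$ and the exchange of the summands. For $\mathrm{III}_g$ we have $c\ge7$, and $\Delta$ acts on $Q_s=\RR^2\otimes\CC^{g-2}$ through matrices of determinant $\pm1$ on the first factor. In either case $\wedge^4Q_s$ has a nonzero invariant, and so has its conjugate dual.

\emph{The case $r=1$.} Here $\Delta$ is finite and $c-1=v\ge3$. The action of $\Delta$ on $Q_F$ commutes with that of the Lie algebra of $\Aut(F)$. The latter is irreducible over $\RR$. Its commutant is $\RR$ for $\mathrm{III}_g$ and the exceptional domains, $\CC$ for $\mathrm I_{p,q}$ and $\HH$ for $\II_k$. Accordingly $\Delta$ acts on $Q_s$ by $\pm1$, or by scalars $(z,z^{-1})$ on $\CC^{p-1}\oplus\CC^{q-1}$, or through $\mathrm{SU}(2)$ on $\CC^2\otimes\CC^{k-2}$. In each case it preserves a nonzero alternating $2$-form.
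\end{proof}

\subsection{The lattices at the cusps}\label{subsec:cusps}
From now on $D$ is a ball or is of type IV, and $n\ge8$. By the classification of the classical groups, $\Gcal$ is the adjoint group of a space $V$ in the sense of Section 1. For a ball, $B$ is imaginary quadratic and $V$ has signature $(n,1)$. For type IV, $B$ is $\QQ$ or a quaternion algebra and $V$ has signature $(n,2)$.

The boundary components $F$ as above correspond to the maximal isotropic subspaces $I\subset V$, which we call \emph{cusps}. These have rank $2$ if $B=\QQ$, by Meyer's theorem, and rank $1$ otherwise. The space $W=I^\perp/I$ is definite, $u=1$, and $Q_s$ is $W_\CC$ up to duality. So $\Delta$ is finite, and \eqref{eqn:van} says that
\begin{equation}\label{eqn:van2}
(\wedge^bW_\CC)^\Delta=0\quad\text{for } 0<b<\dim W_\CC .
\end{equation}
Note that $\dim W_\CC$ is $n-1$ for a ball and $n-2$ for type IV.

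The elements of $\G$ commensurate an arithmetic group. They are therefore $\QQ$-automorphisms of $\Gcal$ and are induced by similitudes of $V$. Let $\G_1$ be the group of isometries of $V$ which induce an element of $\G$ and whose determinant is a root of unity. It contains an arithmetic group with finite index, and so it preserves a lattice. An element of $\G_F$ is induced by a similitude which is the identity on $I$. Since it acts trivially on $U_F$, its multiplier is $1$, and since it has finite order on $W$, it lies in $\G_1$. Hence for every $\G_1$-invariant lattice $M$, the group $\Delta$ acts on $W$ by isometries of the \emph{cusp lattice}
\[
M_I:=(M\cap I^\perp)/(M\cap I).
\]

For every prime $p$, the group $\G$ fixes the barycenter $x_p$ of a facet of the building of $\Gcal(\QQ_p)$. For almost all $p$ we take for $x_p$ the hyperspecial vertex of a given lattice. By Bruhat and Tits (\cite{bt}, \S2), a point of this building is a norm on $V_p$ which is split by a Witt decomposition and takes reciprocal values on each hyperbolic pair of basis vectors. (At a prime which splits in a quadratic field $B$, it is a norm up to scale on one of the two summands of $V_p$.) The balls of this norm are $\G_1$-invariant.

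A \emph{hyperbolic plane of exponent $i$} is a local lattice with an isotropic basis $e,f$ such that $h(e,f)$ generates the $i$th power of the maximal ideal. Taking unit balls, we get a $\G_1$-invariant lattice $M$ such that each $M_p$ is the orthogonal sum of $a_p$ hyperbolic planes of exponent $0$, $b_p$ hyperbolic planes of exponent $1$ and an anisotropic lattice. The latter has rank at most $4$, $2$ or $3$, according as the local form is symmetric, hermitian or skew-hermitian. At the primes which split in a quadratic field $B$ we take $M_p$ unimodular. For almost all $p$ we have $b_p=0$.

\begin{lemma}\label{lemma:split}
Let $N$ be a definite lattice with $\rk N\le \rk W-3$. Suppose that every $N_p$ is a sum of hyperbolic planes and is isometric to an orthogonal summand of $M_p$. Then $N$ is isometric to an orthogonal summand of a cusp lattice of $M$.
\end{lemma}
\begin{proof}
By the above bounds on anisotropic ranks, $N_\QQ$ embeds in $W$ at every place. Isotropy satisfies the Hasse principle for our spaces in rank $\ge3$ (\cite{scharlau}, Ch.\ 10). Applying this repeatedly to $W\perp(-N_\QQ)$, we find that $N_\QQ$ embeds in $W$. So we can write $V=N_\QQ\perp V'$ with $I\subset V'$.

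By Witt's theorem there are $g_p\in\Aut(V_p)$, almost all trivial, such that $N_p$ is an orthogonal summand of $g_pM_p$. The group $\Aut(V_p)$ is the product of the isometry group of any hyperbolic plane and the normal subgroup generated by the unipotent elements. (This is the theory of the determinant and the spinor norm; see \cite{wall} for the unitary groups.) As $V'$ contains a hyperbolic plane, we may assume that $g_p$ comes from $\Hcal_V(\QQ_p)$. Strong approximation then gives a $\gamma\in\Hcal_V(\QQ)$ with $\gamma M_p=g_pM_p$ for all $p$. So $\gamma M=N\perp M'$ with $M'\subset V'$, and the cusp $\gamma^{-1}I$ is as required.
\end{proof}

The hypothesis of isotropy in Lemma \ref{lemma:generic} can fail in one case, which we deal with separately.

\begin{lemma}\label{lemma:aniso}
If \eqref{eqn:van2} holds, then $\Hcal_W$ is isotropic at both primes of $S$.
\end{lemma}
\begin{proof}
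Suppose that $\Hcal_W$ is anisotropic at $p\in S$. Then $B_p$ is a quaternion division algebra and $W_p$ is anisotropic of rank $3$. Let $\Pi$ be a uniformizer of $B_p$. The $w\in W_p$ with $h(w,w)\in\Pi^i\Ocal_p$ form a $\Delta$-invariant lattice $L_i$, and $L_2=L_0\Pi$. If $L_1$ were equal to $L_2$ or to $L_0$, then reduction would give an anisotropic hermitian or quadratic form of dimension $3$ over a finite field, which is impossible. So $\Delta$ acts reducibly on $L_0/L_0\Pi$.

The $6$-dimensional representation $W_\CC$ of $\Delta$ is faithful and has a rational character, so that $p$ does not divide $|\Delta|$. By Maschke's theorem and lifting of idempotents, $\Delta$ preserves a $B_p$-subspace of rank $1$ or $2$. It acts on this with reduced norm $1$, and so it has an invariant in $\wedge^2W_\CC$ or $\wedge^4W_\CC$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Propositions \ref{prop:criterion} and \ref{prop:types} we are in the situation of Subsection \ref{subsec:cusps}, and \eqref{eqn:van2} holds at every cusp.

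\begin{proof}[Proof of the bounds]
Suppose that $n$ exceeds the stated bound. We shall find a lattice $N$ as in Lemma \ref{lemma:split} which has a nonzero orientable summand. In view of Observation \ref{obs} this contradicts \eqref{eqn:van2}. We write $N(t)$ for $N$ with its form multiplied by $t$. Recall that $E_8$ and $\Lambda_{24}$ are at every prime sums of $4$ and $12$ hyperbolic planes of exponent $0$. Tensoring such a plane with a modular lattice of exponent $i$ and rank $k$ gives $k$ hyperbolic planes of exponent $i$.

\emph{Let $B=\QQ$ and $n\ge31$.} Then $\rk W\ge29$ and $a_p+b_p\ge15$ for all $p$. If $\max(a_p,b_p)\ge12$ for all $p$, take $N=\Lambda_{24}(t)$, where $t$ is the product of the primes with $a_p<12$. Otherwise $a_\ell,b_\ell\ge4$ for some prime $\ell$. Put
\[
N_0=\Lambda_{16}\ \text{ if }\ell=2,\qquad N_0=E_8\otimes\begin{pmatrix}2&1\\1&(\ell+1)/2\end{pmatrix}\ \text{ if $\ell$ is odd}.
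\]
The binary lattice has determinant $\ell$ and minimum $2$, and so is indecomposable. Hence $N_0$ is orientable in both cases. At $\ell$ it is a sum of four hyperbolic planes of either exponent, and at the other primes it is a sum of eight of exponent $0$. Take $N=N_0(t)$, where $t$ is the product of the primes $p\ne\ell$ with $a_p<8$.

\emph{Let $B$ be a quaternion algebra and $n\ge31$.} Then $\rk V\ge17$. So $\max(a_p,b_p)$ is at least $4$ where $B$ ramifies and at least $8$ where $B$ splits. The sum of eight copies of a definite space of rank one is hyperbolic at every prime, because the sum of eight squares is. It therefore contains a lattice $N$ which is at every $p$ a sum of hyperbolic planes of an exponent that occurs most often in $M_p$. This lattice is orientable.

\emph{Let $B$ be imaginary quadratic and $n\ge54$.} Then $a_p+b_p\ge27$ at every nonsplit prime, and at the split primes we only need $N_p$ to be unimodular of even rank. If $a_p\ge12$ at all ramified primes, take $N=\Lambda_{24}\otimes\Ocal(t)$, where $t$ is the product of the inert primes with $a_p<12$. Otherwise $b_\ell\ge16$ for some ramified prime $\ell$.

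If $B=\QQ(\sqrt{-3})$, then $\ell=3$. The complex Leech lattice can be normalized to be $\sqrt{-3}$-modular. It is then a sum of six hyperbolic planes, of exponent $1$ at the prime $3$ and of exponent $0$ elsewhere. We obtain $N$ by scaling it with the product of the inert primes with $a_p<6$.

For the other fields we use that the hermitian space $\la1,1,1,1\ra$ is hyperbolic at every prime. Since $\lfloor a_p/8\rfloor+\lfloor b_p/8\rfloor\ge2$, it contains a lattice $N_0$ with the following properties: each $N_{0,p}$ is a sum of two hyperbolic planes, $M_p$ splits off eight copies of $N_{0,p}$, and both exponents at $\ell$ are $1$. Take $N=E_8\otimes N_0$. Let $N_1$ be an indecomposable summand of $N_0$. Its determinant has valuation $\rk N_1$ at the prime of $B$ over $\ell$, and it lies in $\QQ_\ell$. So $\rk N_1$ is even, and $E_8\otimes N_1$ is orientable by Lemma \ref{lemma:tensor}.
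\end{proof}

\begin{proof}[Proof of finiteness]
Suppose that there are infinitely many nonisomorphic pairs $(D,\G_i)$ with $\G_i$ maximal. By the bounds just proved we may assume that $D$ is fixed. A maximal group is the full stabilizer of its collection of points $(x_p)_p$ among the $\QQ$-automorphisms of $\Gcal$ that act holomorphically on $D$. For given $\Gcal$ and $p_0$, the collections with $x_p$ hyperspecial for all $p>p_0$ form finitely many orbits under the finite adelic points of $\Gcal$, because $\Gcal$ is adjoint. By the finiteness of class numbers they form finitely many orbits under $\Gcal(\QQ)$.

After passing to a subsequence we may therefore assume that either the groups $\Gcal_i$ are pairwise nonisomorphic, or they are all equal and there are primes $p_i\to\infty$ such that the point $x_{p_i}$ chosen for $\G_i$ is not hyperspecial. Let $\Mcal_i$ be a finite collection of lattices, invariant under the group $\G_1$ attached to $\G_i$, whose completions include up to scalars all the balls of all its norms $x_p$. We shall choose a cusp $I_i$ such that the collections $\Lcal_i$ of cusp lattices at $I_i$ satisfy the hypotheses of Lemma \ref{lemma:generic}. Isotropy at $S$ is guaranteed by Lemma \ref{lemma:aniso}.

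In the first case any cusp will do. The group $\Hcal_W$ determines $B$ and the similarity class of $W$ up to finitely many possibilities (there is an ambiguity due to triality), and these determine $\Gcal$. So the $\Hcal_{W_i}$ are pairwise nonisomorphic along a subsequence.

In the second case $\Gcal$ is unramified at $p=p_i$ for large $i$. Choose a Witt decomposition of $V_p$ which splits $x_p$, and a hyperspecial origin in its apartment. As $x_p$ is not hyperspecial, some absolute root $\beta$ is not integral on $x_p$. The decomposition has at least four hyperbolic planes, and $\beta$ involves at most two of them. Let $I_p$ be spanned by isotropic basis vectors from the other planes, one for a ball and two for type IV. Then $\beta$ is a root for $I_p^\perp/I_p$, and so the induced norm on this space is not hyperspecial either. (At a prime which splits in a quadratic field $B$, use a basis that splits the norm, together with its dual basis.) This is an open condition on $I_p$, and the rational cusps are dense among the $p$-adic ones. We take for $I_i$ a rational cusp close to $I_p$.

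Lemma \ref{lemma:generic} now gives an index $i$, which we drop, and a $g\in\Hcal_W(\QQ_S)$ such that only scalars preserve all members of $g\Lcal$. Lift $W$ to an orthogonal summand of $V$ contained in $I^\perp$, and regard $g$ as an element of $\Hcal_V(\QQ_S)$. By strong approximation there is a $\gamma\in\Hcal_V(\QQ)$ with $\gamma M=gM$ for all $M\in\Mcal$. The collection of cusp lattices of $\Mcal$ at $\gamma^{-1}I$ is then isometric to $g\Lcal$. So at this cusp $\Delta$ consists of roots of unity in the center of $B$. For type IV it acts trivially on $\wedge^2W_\CC$. For a ball it acts trivially on $\wedge^bW_\CC$ for some $b\in\{2,4,6\}$, and $\dim W_\CC\ge7$. Either way this contradicts \eqref{eqn:van2}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:examples}}
\begin{proof}[Proof of (i)]
Let $B=\QQ(\sqrt{-3})$, let $q$ be an inert prime, and let $\G$ be the projective unitary group of $M=\la1\ra^7\perp\la-q\ra$. The prime $q$ is the only inert prime at which $\Gcal$ is not quasi-split, and so these groups are pairwise incommensurable.

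A primitive isotropic vector $e\in M$ has $h(e,M)=\Ocal$. For otherwise its first seven coordinates would be divisible by $q$, and then so would the last. Hence $e$ lies in a unimodular plane, which splits off. Multiplication by a primitive sixth root of unity on the complement of that plane gives an element of $\Delta$, and this element has no invariants in $\wedge^bQ_s$ for $0<b<6$. By Proposition \ref{prop:criterion}, $X^*$ is Cohen--Macaulay at the cusps. Its other singularities are quotient singularities.
\end{proof}

\begin{proof}[Proof of (ii)]
As the lattice has determinant $\pm2$, every primitive isotropic sublattice $I$ lies in a unimodular summand of twice its rank. So $L=I^\perp/I$ is even of determinant $\pm2$, and all its isometries extend.

If $I$ has rank $2$, then $L$ is the orthogonal complement of a root in a Niemeier lattice, and $\Delta=\Aut(L)$. The roots of that Niemeier lattice have rank $24$, and so those of $L$ have rank $\ge22$. An alternating form that is invariant under a reflection is killed by contraction with its root. So a $\Delta$-invariant form comes from a space of dimension $\le1$. Since $-1\in\Delta$, there is none of positive degree.

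If $I$ has rank $1$, then $L$ is the orthogonal complement of a root $\alpha$ in $\II_{25,1}$. The group $\Delta_0$ of isometries of $L$ that preserve its light cone is the stabilizer of $\alpha$ in $\mathrm O^+(\II_{25,1})$. We claim that $\Hl^i(\Delta_0,\CC)=0$ for $i>0$. By Conway's theorem (\cite{cs}, Ch.\ 27), $\mathrm O^+(\II_{25,1})$ is a reflection group extended by the group $\mathrm{Co}_\infty$ of affine isometries of $\Lambda_{24}$. The simple roots are indexed by $\Lambda_{24}$, and two of them are joined by an edge with an odd label precisely when the difference of their indices has norm $6$. Let $R\subset\Delta_0$ be generated by the reflections in the roots of norm $2$ of $L$. By Brink's theorem \cite{brink}, in the form with diagram automorphisms given by Borcherds (\cite{borcherds}, \S2), $\Delta_0/R$ is the group of lifts of $\mathrm{Co}_\infty$ to the universal covering tree of this odd graph. It acts on the tree with finite stabilizers, and transitively on the oriented edges, since $\Aut(\Lambda_{24})$ is transitive on the vectors of norm $6$. So it is an amalgam of two finite groups and has no complex cohomology in positive degree. The orbit space of $\Delta_0$ in hyperbolic space is that of $\Delta_0/R$ in a convex chamber of $R$, and the claim follows.

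We now use the notation of the proof of Proposition \ref{prop:criterion} and put $G=\G/\G'$. For $i>0$, let $\Rcal^i$ be the $G$-invariant part of the direct image on $X^*$ of the sheaf \eqref{eqn:gr}. Since $Y/G$ has rational singularities, it suffices to show that $\Rcal^i=0$.

Over the open boundary curves, $Z$ is a smooth family of abelian varieties. By \eqref{eqn:fiber} and the case of rank $2$, the sheaf $\Rcal^i$ vanishes there. So it is supported at the zero-dimensional cusps. As the boundary of $X'^*$ is a curve, the Leray spectral sequence shows that $\Hl^i(Z,\Ocal_Z)^G$ maps onto $\Hl^0(\Rcal^i)$. Now $\Hl^i(Z,\Ocal_Z)$ is the quotient $\Gr^0$ of $\Hl^i(Z,\CC)$ for the Hodge filtration. So every section of $\Rcal^i$ comes from a $G$-invariant class $\xi$ in the part $\oplus_jI^{0,j}$ of Deligne's functorial splitting of $\Hl^i(Z,\CC)$.

Let $Z_x$ be the fiber over a zero-dimensional cusp $x$ of $X'^*$. It is stratified by the torus orbits attached to the cones of the fan that meet the open light cone. The compactly supported cohomology of an orbit of dimension $k$ contributes a line to $\Gr^0$, in degree $k$. These lines make up the cochain complex of the cell decomposition dual to the fan, taken modulo the action of $\G'$. So the invariant part of $\Gr^0\Hl^i(Z_x,\CC)$ under the stabilizer of $x$ is $\Hl^i(\Delta_0,\CC)=0$. It follows that $\xi$ restricts to zero on $Z_x$, and hence on the preimage of a neighborhood of $x$. Its image in the stalk of $\Rcal^i$ therefore vanishes, and so $\Rcal^i=0$.
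\end{proof}

\end{document}
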